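\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ptime}{\ensuremath{\mathsf{P}}}
\newcommand{\np}{\ensuremath{\mathsf{NP}}}
\newcommand{\pspace}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\g}[1]{\ensuremath{\mathsf{g}_{#1}}}
\newcommand{\h}[1]{\ensuremath{\mathsf{h}_{#1}}}

\title{Every Stable Refinement of Split Cycle is Intractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

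\begin{document}
\maketitle

\begin{abstract}
Stable Voting was designed to select a single Split Cycle winner while satisfying stability for winners with tiebreaking, an axiom against spoiler effects. Dickey, Psomas, and Terzoglou proved that it is \pspace-complete. Could a different rule meet the same specification in polynomial time? We show that such a rule exists if and only if $\ptime=\pspace$. Even when tied winners are allowed, every refinement of Split Cycle that satisfies the axiom is \np-hard. Neither result assumes anonymity, neutrality, or that the rule depends only on the margins.
\end{abstract}

\section{Introduction}

A voting rule is usually chosen by first deciding which axioms it should satisfy. If the rule then turns out to be hard to compute, there are two possible explanations. The hardness may come from details of its definition, and then one should look for a better rule with the same axioms. Or it may come from the axioms, and then the search is futile.

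We study this question for the main axiom behind Stable Voting. The starting point is \emph{Split Cycle} \cite{HP23a}, which disregards the weakest victory in each majority cycle, calls the remaining victories \emph{defeats}, and elects all undefeated candidates. There can be many of these. Ranked Pairs \cite{Tid87}, Beat Path \cite{Sch11}, and River \cite{DBH25} all choose among them. When no two margins are equal, each of these rules finds a single winner in polynomial time.

Holliday and Pacuit \cite{HP23b} argued that this choice should also resist spoilers. Call $A$ \emph{stable} if $A$ would win without some opponent whom $A$ beats head-to-head. Their axiom, \emph{stability for winners with tiebreaking}, says that if there are stable candidates, then only stable candidates may win. They showed that Ranked Pairs and Beat Path violate it, and they introduced \emph{Stable Voting} in order to satisfy it. Recently, Dickey, Psomas, and Terzoglou \cite{DPT26} proved that determining the Stable Voting winner is \pspace-complete.

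Their reduction uses a feature of Stable Voting that the axiom does not ask for. When several candidates are stable, Stable Voting compares the margins that witness their stability, and the reduction orders these margins so as to simulate quantifiers. The axiom permits any choice among the stable candidates, and it says nothing about elections in which nobody is stable. One could therefore hope to use this freedom to design an efficient rule. We show that this is impossible unless $\ptime=\pspace$.

\subsection{Our Contribution}

A \emph{stable refinement} of Split Cycle is a rule that elects only undefeated candidates and satisfies stability for winners with tiebreaking. A rule is \emph{quasi-resolute} if it has a single winner whenever all margins are distinct.

\begin{theorem}\label{thm:main}
A quasi-resolute stable refinement of Split Cycle computable in polynomial time exists if and only if $\ptime=\pspace$.
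\end{theorem}

The theorem combines two hardness results.
\begin{itemize}
\item Every quasi-resolute stable refinement is \pspace-hard under polynomial-time many-one reductions with polynomial advice (Theorem~\ref{thm:pspace}). The advice depends only on the language, the rule, and the input length.
\item Every stable refinement, quasi-resolute or not, is \np-hard under polynomial-time Turing reductions. Under the Exponential Time Hypothesis, none can be computed in time subexponential in the number of candidates (Theorem~\ref{thm:np}).
\end{itemize}
We assume nothing else about the rule. It may use the names of voters and candidates, and it may inspect the ballots themselves. Both conditions in the definition of a stable refinement are needed, since dropping either one admits an efficient quasi-resolute rule (Section~\ref{sec:discussion}).

The obstacle to \pspace-hardness is that the axioms force very little. An outcome shared by all quasi-resolute stable refinements always has a short certificate. So no single many-one reduction can work for all of these rules unless $\np=\pspace$ (Proposition~\ref{prop:advice}). Our reduction instead makes use of the choices that the rule makes when the axioms leave it free.

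We build elections, called \emph{gates}, in which only two candidates can win. Each of the two holds a state of a two-player game. If exactly one of the states is winning, its holder is forced to win the gate. If both are losing, the rule may elect either candidate. These choices form a tournament, and a tournament has a dominating set of logarithmic size. This gives a short list of losing states with the following property: a state $x$ is losing exactly when, for some $y$ on the list, the holder of $y$ wins the gate on $x$ and $y$. The rule's own choices thus supply a negation. Stability supplies a disjunction, and together they evaluate one more level of the game. All levels fit in one election of polynomial size. A gate never contains the candidates that record how it will later be used, so the rule cannot adapt its choices to the list.

\subsection{Related Work}

\paragraph{Stability and its variants.}
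The stronger axiom of \emph{stability for winners} requires every stable candidate to win. Split Cycle satisfies it \cite{HP23a}, but Holliday, Norman, Pacuit, and Zahedian \cite{HNPZ24} proved that no anonymous, neutral, quasi-resolute rule does. The tiebreaking clause was introduced to avoid this impossibility \cite{HP23b}. Our results show that, among refinements of Split Cycle, a computational impossibility remains. Simple Stable Voting also satisfies the axiom, but it does not refine Split Cycle \cite{HMNPW25}.

\paragraph{Computational complexity.}
The closest work is \cite{DPT26}, which proves \pspace-completeness for Stable Voting and Simple Stable Voting. Dickey and Terzoglou \cite{DT26} have since done the same for the tournament equilibrium set. These theorems concern individual rules and use reductions without advice. We neither use nor reprove them. Hardness as a consequence of axioms goes back to Bartholdi, Tovey, and Trick \cite{BTT89}, who combined the \np-hardness of Kemeny's rule with its characterization by Young and Levenglick \cite{YL78}. There the axioms determine a single rule, whereas infinitely many rules satisfy the axioms considered here.

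\paragraph{Techniques.}
The dominating-set argument comes from Ko's proof that P-selective sets have small circuits \cite{Ko83}. We iterate it, building the advice for each level into the elections of the next. The last step of our \np-hardness proof is Selman's argument that a selector for satisfiability decides it \cite{Sel79}. From \cite{DPT26} we take the encoding of assignments by deleted literal candidates, and the idea of auxiliary candidates that take over after an unwanted deletion. Our criterion for recognizing defeats extends their blocking observation.

\section{Preliminaries}\label{sec:prelims}

A \emph{profile} $P$ is a finite list of strict rankings of a finite set of candidates. The \emph{margin} $w(A,B)$ is the number of voters who prefer $A$ to $B$ minus the number who prefer $B$ to $A$. If $w(A,B)>0$, then $A$ \emph{beats} $B$, and we speak of an edge $A\to B$ of weight $w(A,B)$. A profile is \emph{uniquely weighted} if the margins of all ordered pairs of distinct candidates are distinct. We write $P-B$ for $P$ with $B$ deleted from every ballot.

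A \emph{voting rule} $f$ assigns to each profile a nonempty set $f(P)$ of winners. \emph{Winner determination} asks, given $P$ and $A$, whether $A\in f(P)$. The rule is \emph{quasi-resolute} if $|f(P)|=1$ for every uniquely weighted $P$.

\begin{definition}[Defeat \cite{HP23a}]
$A$ \textbf{defeats} $B$ if $A$ beats $B$ and there is no directed path from $B$ to $A$ all of whose edges have weight at least $w(A,B)$.
\end{definition}

The lightest edge of a cycle is not a defeat, so there is always an undefeated candidate.

\begin{definition}[Stable refinement]
A candidate $A$ is \textbf{stable} for $f$ in $P$ if $A$ beats some $B$ such that $A\in f(P-B)$. The rule $f$ is a \textbf{stable refinement} (of Split Cycle) if, in every uniquely weighted profile,
\begin{enumerate}[label=(\roman*)]
\item every winner is undefeated, and
\item if some candidate is stable, then every winner is stable.
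\end{enumerate}
\end{definition}

Condition (ii) is stability for winners with tiebreaking \cite{HP23b}. Imposing the conditions only on uniquely weighted profiles makes our lower bounds stronger. Stable Voting is a quasi-resolute stable refinement \cite{HP23b}, and its recursive definition can be evaluated in polynomial space \cite{DPT26}.

\paragraph{Arenas.}
Our constructions use only the order of the large margins, and they allow only certain candidates to be deleted. The following notion captures this.

\begin{definition}[Arena]
An \textbf{arena} consists of a nonempty set $\Pi$ of \textbf{permanent} candidates, a disjoint set $\Omega$ of candidates called \textbf{cells}, and a tournament on $V=\Pi\cup\Omega$. Some edges are \textbf{ranked}: they carry distinct ranks from $\{1,\dots,|V|^2\}$. A \textbf{position} is a set $X\subseteq\Omega$. The candidates \textbf{present} in $X$ are those of $\Pi\cup X$.
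\end{definition}

When discussing a position, we consider only edges between present candidates. We write $X-u$ for $X\setminus\{u\}$.

\begin{definition}[Decisive edge]
A ranked edge $A\to B$ is \textbf{decisive} in $X$ if there is a set $D$ of present candidates, with $A\in D$ and $B\notin D$, such that $A\to B$ outranks every ranked edge entering $D$. In that case $B$ is \textbf{eliminated} in $X$.
\end{definition}

In particular, $A\to B$ is decisive if it outranks all ranked edges entering $A$, or all ranked edges leaving $B$.

In Appendix~\ref{apx:profile} we associate with each position $X$ a uniquely weighted profile $P(X)$, computable in polynomial time. Given a rule $f$, we say that $A$ \emph{wins $X$} if $A\in f(P(X))$. We say that $A$ has a \emph{claim at $X$ through $u$} if $u\in X$, $A$ beats $u$, and $A$ wins $X-u$. A position is \emph{free} if nobody has a claim at it. The next lemma, proved in the appendix, is all we need to know about these profiles.

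\begin{lemma}[Arena Lemma]\label{lem:arena}
Let $f$ be a stable refinement and let $X$ be a position.
\begin{enumerate}[label=(\alph*)]
\item Every winner of $X$ belongs to $\Pi\cup X$ and is not eliminated in $X$.
\item If $X$ is not free, then every winner of $X$ has a claim at $X$.
\item The profile $P(X)$ does not depend on the direction or rank of any edge with an endpoint in $\Omega\setminus X$, nor on whether such an edge is ranked.
\end{enumerate}
\end{lemma}

We use parts (a) and (b) without further reference.

\subsection{Example: What the Axioms Force}

Consider the following election from \cite{HMNPW25}:
\[
d\xrightarrow{12}a,\qquad a\xrightarrow{10}c,\qquad b\xrightarrow{8}c,\qquad c\xrightarrow{6}d,\qquad d\xrightarrow{4}b,\qquad b\xrightarrow{2}a.
\]
The undefeated candidates are $b$ and $d$. After deleting $a$, only $b$ is undefeated, and after deleting $b$, only $d$ is. Hence both are stable for every stable refinement, and the rule may elect either. Now reverse the edge $b\to a$. Both candidates remain undefeated, but $d$ becomes the only stable one, so every stable refinement elects $d$.

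\section{The Tournament Construction}\label{sec:construction}

We use the usual game form of quantified Boolean formulas. Let $\varphi$ be a CNF formula on variables $1,\dots,m$. A binary string $x$ of length at most $m$ has \emph{height} $m-|x|$. A string of height $0$ is \emph{losing} if it satisfies $\varphi$. A string $x$ of positive height is \emph{losing} if neither $x0$ nor $x1$ is losing. All other strings are \emph{winning}.

\begin{lemma}\label{lem:game}
Let $L\in\pspace$. From an input $s$ one can compute in polynomial time a formula $\varphi$ with $m\ge12$ variables and at most four literals per clause, an integer $1\le h\le m-2$, and strings $x_s,y_s$ of height $h$ ending in $00$, with the following properties. The objects $\varphi,m,h$ depend only on $|s|$. Exactly one of $x_s,y_s$ is winning, and it is $x_s$ if and only if $s\in L$.
\end{lemma}

\begin{proof}
Both $L$ and its complement reduce to the truth of quantified 3-CNF formulas \cite{SM73}. After adding unused variables, all formulas produced for inputs of a given length have the same prefix $\exists u_1\forall u_2\cdots\exists u_h$, with $h$ odd. For every possible clause $c$ with at most three literals, introduce a variable $s_c$, and let $\varphi=\bigwedge_c(\neg s_c\vee c)$. List the variables $s_c$ first, then twelve unused variables, then $u_1,\dots,u_h$. Encode a quantified formula by the string of height $h$ that sets $s_c=1$ exactly for its clauses and sets the twelve unused variables to $0$. Since $h$ is odd, this string is winning if and only if the formula is true. Let $x_s$ and $y_s$ encode the formulas for $L$ and for its complement.
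\end{proof}

\subsection{Main Construction}

Fix $\varphi,m,h$ as in Lemma~\ref{lem:game}, and put
\[
M=3m,\qquad N=8Mh+1,\qquad K=N+1.
\]
Since $m\ge12$, we have $K\le24m^2+2<2^m$, and so $K^2\,2^m<2^M$.

\paragraph{Stages.}
There are $N$ \emph{stages}, numbered $1,\dots,N$. The first $8M$ stages have \emph{level} $0$, the next $8M$ have level $1$, and so on up to level $h-1$. Each of these levels is divided into eight \emph{rounds} of $M$ consecutive stages, one for each combination of a \emph{side} (left or right) and a \emph{pattern} in $\{0,1\}^2$. A stage has the side and pattern of its round. Stage $N$ has level $h$ and pattern $00$. A string \emph{fits} a stage if its height is the level of the stage and its last two bits are the pattern of the stage.

\paragraph{Tokens, registers, and types.}
There are $K$ permanent candidates called \emph{tokens}, in a fixed order. They are the intended winners. There are also $K$ \emph{registers}. A register $R$ is a set of $2m$ cells $R[v,\beta]$, for $v\in\{1,\dots,m\}$ and $\beta\in\{0,1\}$, called \emph{literals}. It stores a string $x$ as the subset
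\[
R(x)=\{R[v,x_v]:v\le|x|\}\ \cup\ \{R[v,0],R[v,1]:v>|x|\}.
\]
A \emph{type} $\sigma$ consists of a stage, two tokens $a<c$, and distinct registers $R,R'$. We say that $a$ is on the left and \emph{holds} $R$, while $c$ is on the right and holds $R'$. The types of each stage are put in a fixed order.

\paragraph{Auxiliary candidates.}
The remaining cells are
\begin{itemize}
\item a \emph{key} $k_\sigma$ for each type $\sigma$, and a \emph{lifeline} $\ell_t$ for each token $t$;
\item \emph{chain cells} $b_1,\dots,b_{N-1}$, and one further cell $q$.
\end{itemize}
A \emph{test} for $\sigma$ is a set of at most four cells, each of which is a literal or a key of a stage earlier than that of $\sigma$. The empty set is allowed. The remaining permanent candidates are
\begin{itemize}
\item a \emph{fallback} $z_\sigma$ for each type $\sigma$, and one further candidate $b_0$;
\item the \emph{punishers}: $d_n$ for each stage $n$, and $p_{\sigma,C}$ for each type $\sigma$ and test $C$ for $\sigma$.
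\end{itemize}
Let $\Gamma_n$ consist of $d_n$ and all $k_\sigma,z_\sigma,p_{\sigma,C}$ with $\sigma$ of stage $n$. The total number of candidates is polynomial in $m$.

The edges depend on two parameters, which we set in Section~\ref{sec:dfns}. Some stages $n<N$ have a token $e_n$ as their \emph{partner}, and each type has a set of \emph{required} tests.

\begin{construction}[Ranked edges, in increasing order of rank]\label{con:main}
\leavevmode
\begin{itemize}[leftmargin=3.2em]
\item[(\g1)] $b_0\to t$ for every token $t$.
\item[(\g2)] $\ell_t\to k_\sigma$ whenever $t$ is a token of $\sigma$.
\item[(\g3)] $t\to\ell_t$ for every token $t$.
\item[(\g4)] $b_n\to e_n$ for every stage $n$ that has a partner.
\end{itemize}
Next, for $n=1,\dots,N$ in turn:
\begin{itemize}[leftmargin=3.2em]
\item[(\g5)] Edges from $d_n$ to $b_{n-1}$ and to all $z_\sigma$ and $p_{\sigma,C}$ in $\Gamma_n$.
\item[] Then, for each type $\sigma$ of stage $n$ in turn:
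\begin{itemize}[leftmargin=3em]
\item[(\g6)] $p_{\sigma,C}\to z_\sigma$ for every test $C$.
\item[(\g7)] $z_\sigma\to k_\sigma$.
\item[(\g8)] Edges from $k_\sigma$ to $q$, $b_{n-1}$, and $d_n$; to the earlier keys in $\Gamma_n$; to all $z_\tau$ and $p_{\tau,C}$ in $\Gamma_n$ with $\tau\ne\sigma$; and to $p_{\sigma,C}$ for every test $C$ that $\sigma$ does not require.
\end{itemize}
\item[(\g9)] Edges from $b_{n-1}$ to all members of $\Gamma_j$ and all chain cells $b_j$ with $j>n$.
\end{itemize}
Finally:
\begin{itemize}[leftmargin=3.2em]
\item[(\g{10})] For $n=N-1,N-2,\dots,1$ in turn, edges from $b_n$ to $b_{n-1}$ and to all members of $\Gamma_n$.
\item[(\g{11})] Edges from $b_0$ to all literals.
\item[(\g{12})] $q\to z_\sigma$ for every $\sigma$, and $u\to p_{\sigma,C}$ whenever $u\in C$.
\end{itemize}
Ranks are assigned once to all edges that could appear in this list for some value of the parameters. Thus including or omitting an edge does not change the rank of any other edge.

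The pairs not joined by a ranked edge are directed as follows. Tokens beat literals, keys, and chain cells, and they lose to $q$ and to lifelines. Punishers and fallbacks beat lifelines. Punishers beat $q$. All other pairs follow a fixed order of the candidates.
\end{construction}

\subsection{Useful Definitions}\label{sec:dfns}

The parameters are determined by a plan, which will be the advice of our reduction.

\begin{definition}[Plan]
A \textbf{plan} either declares a stage $n<N$ idle or gives it a triple $(e_n,R_n,y_n)$. Here $e_n$ is a token (the partner of $n$), $R_n$ is a register, and $y_n$ is a losing string that fits $n$. No token or register appears in two triples. A token or register is \textbf{fresh at stage $n$} if it appears in no triple of an earlier stage. A type is \textbf{fresh} if its tokens and registers are fresh at its stage.
\end{definition}

\begin{definition}[Children and cones]
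Let $\sigma$ be a fresh type of stage $n$ and level $i$, and let $t$ be a token that holds $R$ in $\sigma$. Let $j$ be a non-idle stage of level $i-1$ whose side is the side of $t$ in $\sigma$, and whose pattern begins with the last bit of the pattern of $n$. For every such $j$, the \textbf{$t$-child} of $\sigma$ at $j$ is the type of stage $j$ in which $e_j$ holds $R$ and $t$ holds $R_j$. This type is fresh. The set $\cone(\sigma)$ consists of $\sigma$ and the cones of all its children.
\end{definition}

\begin{definition}[Gates and branches]
For a fresh type $\sigma$ of stage $n$, let $B_\sigma$ consist of $q$, all lifelines, the cells $b_1,\dots,b_{n-1}$, the keys of the types in $\cone(\sigma)$, and the literals of $R_j(y_j)$ for all non-idle $j<n$. If $\sigma$ has registers $R,R'$ and the strings $x,y$ fit $n$, then the position
\[
S=B_\sigma\cup R(x)\cup R'(y)
\]
is a \textbf{gate} of type $\sigma$. The token that holds $R$ is said to hold $(R,x)$ in $S$, and likewise for $R'$.

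Suppose that $t$ holds $(R,x)$ in $S$, and that $\sigma$ has a $t$-child at a stage $j$ whose pattern ends in $\beta$. The corresponding \textbf{$t$-child gate} of $S$ is the gate of that type in which
\[
e_j\text{ holds }(R,x\beta)\qquad\text{and}\qquad t\text{ holds }(R_j,y_j).
\]
It is a subset of $S-b_j$. The \textbf{branch} $\Br(t,S)$ consists of the $t$-child gates $Y$ of $S$ together with the members of their branches $\Br(t,Y)$.
\end{definition}

We can now specify the required tests. A type that is not fresh requires none. Let $\sigma$ be fresh, of stage $n$ and level $i$. For each of its two registers $R$, let $R^\sigma$ be the union of the sets $R(x)$ over all $x$ that fit $n$. Then $\sigma$ requires:
\begin{enumerate}[label=(r\arabic*)]
\item $\{u\}$ for every literal $u\in B_\sigma$ and every key $u\in B_\sigma$ other than $k_\sigma$;
\item for each of its registers $R$ and each variable $v$, the pair $\{R[v,0],R[v,1]\}$ if $v\le m-i-2$, and otherwise $\{u\}$ for each $u\in\{R[v,0],R[v,1]\}\cap R^\sigma$;
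\item if $i=0$, for each of its registers $R$ and each clause of $\varphi$, the set of literals $R[v,\beta]\in R^\sigma$ such that setting $v$ to $\beta$ satisfies the clause.
\end{enumerate}

\begin{definition}[Standard and legal positions]
A position $X$ is \textbf{standard} if it contains $q$ and all lifelines. Its \textbf{stage} is the least $n\ge1$ with $b_n\notin X$, or $N$ if it contains all chain cells. If $X$ contains a key of its own stage, the type of the last such key is its \textbf{active type}. The position is \textbf{legal} if it has an active type and meets every test that this type requires. A token is \textbf{killed} in $X$ if it is $e_j$ for some $b_j\in X$.
\end{definition}

A gate of type $\sigma$ is standard, its active type is $\sigma$, and neither token of $\sigma$ is killed in it. A gate of positive level is legal. A gate of level $0$ is legal exactly when both of its strings are losing.

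\begin{observation}[Cones]\label{obs:cones}
Let $S$ be a gate of type $\sigma$.
\begin{enumerate}[label=(\alph*)]
\item Every token that occurs in $\cone(\sigma)$ is a token of $\sigma$ or the partner of a stage of lower level than $\sigma$. Every type in $\cone(\sigma)$ other than $\sigma$ contains the partner of its own stage.
\item If $t$ is a token of $\sigma$, then every type in $\cone(\sigma)$ that contains $t$ is the type of a gate in $\{S\}\cup\Br(t,S)$.
\item If $Y$ is a child gate of $S$ at stage $j$, then its type is the only type of stage $j$ in $\cone(\sigma)$. Every type in $\cone(\sigma)$ that contains $e_j$ is the type of a gate in $\{Y\}\cup\Br(e_j,Y)$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) follows by induction on the level. For (b), the token $t$ is not the partner of an earlier stage. By (a), it does not occur in the cones of the other token's children. Now apply induction to the $t$-child gates.

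For (c), the types in $\cone(\sigma)$ one level below $\sigma$ are its children. They have distinct stages, because the two tokens of $\sigma$ use different sides. So $e_j$ is not a token of $\sigma$ or of any other child. It is not the partner of a stage of lower level than $j$ either. By (a), it occurs only in the cone of the type of $Y$. Now apply (b) to $Y$.
\end{proof}

\section{\texorpdfstring{\pspace}{PSPACE}-Hardness of Quasi-Resolute Rules}\label{sec:hardness}

\begin{theorem}\label{thm:pspace}
Let $f$ be a quasi-resolute stable refinement. Every language in \pspace\ reduces to winner determination for $f$ by a polynomial-time many-one reduction with polynomial advice.
\end{theorem}

Fix such a rule $f$ for the whole section. The proof rests on three lemmas, which we state here and prove in Sections~\ref{sec:legality}--\ref{sec:covering}. The first two hold for every plan. The first one describes the effect of the auxiliary candidates.

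\begin{lemma}[Legality Lemma]\label{lem:legality}
Let $X$ be a standard position.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $X$ is legal and that some token of its active type is not killed in $X$. Then the winner of $X$ is a token that is not killed in $X$ and belongs to a type whose key is in $X$.
\item If a token has a claim at $X$ through $u$, then $X-u$ is standard.
\item If a token wins $X$, then it wins some free, legal, standard position $Z\subseteq X$.
\end{enumerate}
\end{lemma}

By part (a) and Observation~\ref{obs:cones}(a), \emph{every legal gate is won by one of its two tokens}. The second lemma traces any victory inside a gate back to an intended gate.

\begin{lemma}[Support Lemma]\label{lem:support}
Let $S$ be a gate. Suppose that either
\begin{itemize}
\item $t$ is one of the two tokens of $S$, and $\mathcal G=\{S\}\cup\Br(t,S)$; or
\item $t=e_j$, where $S$ has a child gate $Y$ at stage $j$, and $\mathcal G=\{Y\}\cup\Br(e_j,Y)$.
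\end{itemize}
If $t$ wins a standard position $X\subseteq S$, then $t$ wins a legal gate $G\in\mathcal G$ with $G\subseteq X$.
\end{lemma}

The third lemma adapts the plan to $f$.

\begin{lemma}[Covering Lemma]\label{lem:covering}
There is a plan with the following property. Take any round, any token $c$ and register $R$ that are still fresh after this round, and any losing string $x$ that fits its stages. Then the round has a non-idle stage $j$ such that $c$ wins the gate of stage $j$ in which $e_j$ holds $(R,x)$ and $c$ holds $(R_j,y_j)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Let $L\in\pspace$. Fix an input length, take $\varphi,m,h$ from Lemma~\ref{lem:game}, and take a plan from Lemma~\ref{lem:covering}. We prove two statements by induction on the level. Let $S$ be a gate with tokens $t$ and $a$, in either order, in which $t$ holds a losing string.
\begin{enumerate}[label=(\Roman*)]
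\item The token $t$ wins no legal gate in $\Br(t,S)$.
\item If $S$ is legal and $a$ holds a winning string, then $a$ wins $S$.
\end{enumerate}

\paragraph{Base case.}
At level $0$ the branch is empty, and both strings of a legal gate are losing. Both statements hold vacuously.

\paragraph{Induction step for (I).}
Let $S$ have level $i\ge1$, and let $Y$ be a $t$-child gate of $S$, at stage $j$. In $Y$, the token $t$ holds the losing string $y_j$. The token $e_j$ holds a one-bit extension of a losing string, which is winning. If $Y$ is legal, then $e_j$ wins it by (II), so $t$ does not. By (I) for $Y$, the token $t$ wins no legal gate in $\Br(t,Y)$ either. This proves (I) for $S$. Together with the Support Lemma, it gives
\begin{equation}\label{eq:nosupport}
t\text{ wins no standard position }X\subsetneq S.
\end{equation}

\paragraph{Induction step for (II).}
Let $a$ hold $(R,x)$ with $x$ winning, and choose $\beta$ such that $x\beta$ is losing. Consider the round of level $i-1$ whose side is that of $a$ and whose pattern is the last two bits of $x\beta$. Both $a$ and $R$ are still fresh after this round. By the Covering Lemma, it has a stage $j$ such that $a$ wins the $a$-child gate $Y$ of $S$ at $j$. Both strings of $Y$ are losing, so $Y$ is legal.

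Now consider $X=S-b_j$. Its stage is $j$. By Observation~\ref{obs:cones}(c), its active type is the type of $Y$. It is legal because it contains $Y$. By Lemma~\ref{lem:legality}(a) and Observation~\ref{obs:cones}(a), its winner is $a$, $t$, or $e_j$. We exclude the last two.
\begin{itemize}
\item The winner is not $t$, by \eqref{eq:nosupport}.
\item The token $e_j$ does not win $Y$, because $a$ does. It holds the losing string $x\beta$ in $Y$, so by (I) it wins no legal gate in $\Br(e_j,Y)$. By the Support Lemma, it does not win $X$.
\end{itemize}
Hence $a$ wins $S-b_j$. Since $a$ beats $b_j$, the position $S$ is not free, and its winner has a claim. By \eqref{eq:nosupport} and Lemma~\ref{lem:legality}(b), $t$ has no claim at $S$. The winner of $S$ is one of its two tokens, so it is $a$. This completes the induction.

\paragraph{The reduction.}
The plan uses at most $N-1=K-2$ tokens and at most as many registers. So stage $N$ has a fresh type; let $\sigma$ be the first. On input $s$, form the gate $S$ of type $\sigma$ in which the left token holds $x_s$ and the right token holds $y_s$. It is legal since $h\ge1$. By (II), the left token wins $S$ if $s\in L$, and the right token wins otherwise. The reduction outputs $P(S)$ and the left token. The plan has polynomial length and is the same for all inputs of the given length. Given the plan, the cones, the arena, and $P(S)$ can be computed in polynomial time.
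\end{proof}

\subsection{Correctness of the Auxiliary Gadgets}\label{sec:legality}

We first determine which candidates can escape elimination in an arbitrary position.

\begin{claim}\label{cl:eliminated}
Let $X$ be any position, of stage $n$.
\begin{enumerate}[label=(\alph*)]
\item A token $t$ is eliminated if it is killed, if $\ell_t\notin X$, or if $X$ contains no key of a type containing $t$.
\item If $X$ has no active type, then all present candidates are eliminated, except possibly $d_n$, $q$, and tokens.
\item If $X$ has active type $\sigma$, then all present candidates are eliminated, except possibly $k_\sigma$, $z_\sigma$, tokens, and punishers $p_{\sigma,C}$ for which $C$ is required and disjoint from $X$.
\item If $q\notin X$, then every candidate that is not eliminated is a token, a punisher, or a fallback. If in addition $X$ is not legal, it is not a fallback.
\end{enumerate}
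\end{claim}

\begin{proof}
Each edge in \g3, \g4, and \g{12} outranks all ranked edges leaving its head. Each edge in \g{10} and \g{11} outranks all ranked edges entering its tail. These edges are therefore decisive whenever their endpoints are present. In particular, killed tokens are eliminated. In the other two cases of (a), no ranked edge leaves the present part of $\{t,\ell_t\}$, so $b_0\to t$ is decisive. This proves (a).

The edges just listed also eliminate all lifelines and literals. Since $b_1,\dots,b_{n-1}\in X$, they eliminate $b_0,\dots,b_{n-2}$ and all of $\Gamma_1,\dots,\Gamma_{n-1}$. Since $b_n$ is absent, the \g9 edges out of $b_{n-1}$ outrank all ranked edges entering $b_{n-1}$. They eliminate $b_j$ and $\Gamma_j$ for all $j>n$. This leaves only $\Gamma_n$, $b_{n-1}$, $q$, and the tokens.

A ranked edge that enters $\Gamma_n$ from outside lies in \g2, in \g9 for an earlier stage, or in \g{12}. The first two kinds have lower rank than all edges in \g5--\g8 for stage $n$. The third kind enters only fallbacks and punishers of the form $p_{\tau,C}$.

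If no key of stage $n$ is present, the \g5 edges out of $d_n$ therefore outrank all ranked edges entering $d_n$. This gives (b). If $\sigma$ is active, the later keys of stage $n$ are absent, so the \g8 edges out of $k_\sigma$ outrank all ranked edges entering $k_\sigma$. Together with \g{12}, this gives (c).

For (d), by (b) we may assume that $X$ has an active type $\sigma$. As $q$ and the later keys of stage $n$ are absent, $z_\sigma\to k_\sigma$ outranks all ranked edges entering $z_\sigma$. So $k_\sigma$ is eliminated. If $X$ is not legal, some required test $C$ is disjoint from $X$. Then $p_{\sigma,C}$ receives no edge of \g{12}, and no ranked edge from $k_\sigma$ or a later key. Hence $p_{\sigma,C}\to z_\sigma$ outranks all ranked edges entering $p_{\sigma,C}$, and $z_\sigma$ is eliminated.
\end{proof}

Tokens need not be eliminated when $q$ is absent. Nevertheless, stability prevents them from winning.

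\begin{claim}\label{cl:noq}
No token wins a position that omits $q$.
\end{claim}

\begin{proof}
We use induction on the size of the position $X$. If $X$ contains no lifeline, all tokens are eliminated. Otherwise let $\ell\in X$ be a lifeline. By the induction hypothesis and Claim~\ref{cl:eliminated}(d), the winner of $X-\ell$ is a punisher or a fallback, and it beats $\ell$. So $X$ is not free, and its winner wins $X-u$ for some cell $u$. By the induction hypothesis, this winner is not a token.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:legality}]
(a) Let $\sigma$ be the active type, and let $t$ be a token of $\sigma$ that is not killed. As $X$ is legal, Claim~\ref{cl:eliminated}(c) leaves only $k_\sigma$, $z_\sigma$, and tokens. The edge $q\to z_\sigma$ is decisive. So is $\ell_t\to k_\sigma$, because the only ranked edge entering $\{t,\ell_t\}$ is $b_0\to t$. Hence the winner is a token, and Claim~\ref{cl:eliminated}(a) gives the rest.

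(b) A token beats neither $q$ nor the lifeline of another token. It cannot win after its own lifeline is deleted.

(c) Suppose that $t$ wins $X$. If $X$ is not free, then $t$ has a claim, so by (b) it wins a smaller standard position. Repeating this, we reach a free standard position $Z$ won by $t$. Suppose that $Z$ is not legal. Then neither is $Z-q$. By Claims~\ref{cl:eliminated}(d) and~\ref{cl:noq}, a punisher wins $Z-q$. Punishers beat $q$, which contradicts the freeness of $Z$.
\end{proof}

\subsection{The Support Lemma}\label{sec:support}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Let $\sigma$ be the type of $S$. By Lemma~\ref{lem:legality}(c), $t$ wins a free, legal, standard position $Z\subseteq X$. Let $\tau$ be its active type and $n$ its stage. Since $k_\tau\in S$, we have $\tau\in\cone(\sigma)$. We show that $Z\in\mathcal G$. Call a cell $u\in Z$ \emph{spare} if $Z-u$ is standard and legal with active type $\tau$.

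\paragraph{Step 1: $\tau$ is the type of a gate in $\mathcal G$.}
Some token of $\tau$ is not killed in $Z$. If $\tau=\sigma$, this holds for both tokens. Otherwise it holds for $e_n$, since $b_n\notin Z$. Thus Lemma~\ref{lem:legality}(a) applies to $Z$, and to $Z-u$ for every spare $u$.

If $u$ is spare, then $Z-u$ is won by a token $t_u$. As $Z$ is free, $t_u$ does not beat $u$. But $u$ is a literal, a key, or a chain cell. Hence $u$ must be the chain cell that kills $t_u$. In particular, no key is spare. A key of a type outside $\cone(\tau)$ would be spare, so $Z$ contains no such key.

The partners of all stages before $n$ are killed in $Z$, and in $Z-u$ for spare $u$. By Lemma~\ref{lem:legality}(a) and Observation~\ref{obs:cones}(a), it follows that $t$ and every $t_u$ are tokens of $\tau$. By Observation~\ref{obs:cones}(b) and (c), $\tau$ is the type of some gate $G\in\mathcal G$.

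\paragraph{Step 2: no cell is spare.}
A spare cell would kill a token of $\tau$, so it suffices to show that neither token is killed in $Z$. This is clear if $G=S$. Otherwise one token is $e_n$, which is not killed. If $G$ lies in the branch, the other token is $t$, which is not killed since it wins $Z$. If $G=Y$, the other token is a token of $\sigma$, which is not killed even in $S$.

\paragraph{Step 3: $Z=G$.}
Let $R$ be a register of $\tau$, and let $x$ be the string that it stores in $G$. We claim that
\begin{equation}\label{eq:prefix}
S\cap R=R(x')\quad\text{for a prefix $x'$ of $x$ with }|x'|\ge|x|-2.
\end{equation}
For $G=S$ we can take $x'=x$. In any other gate of $\mathcal G$, one register is $R_n$, and it stores $y_n$, as it does in $S$. The other register of $Y$ stores one more bit than it does in $S$. If $G$ lies in the branch, it is a $t$-child gate of some $G'\in\mathcal G$, and its other register stores one more bit than $t$ holds in $G'$. What $t$ holds in $G'$ is either a pair $(R_{n'},y_{n'})$ from the plan, which $S$ also stores, or its pair in $S$, or its pair in $Y$. So at most two bits have been added in every case. This proves \eqref{eq:prefix}.

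The last two bits of $x$ are the pattern of stage $n$, so \eqref{eq:prefix} gives $S\cap R^\tau=R(x)$. Since $Z\subseteq S$ meets the tests (r2), it follows that $Z\cap R^\tau=R(x)$. Also $B_\tau\subseteq Z$, because $Z$ is standard, has active type $\tau$, and meets the tests (r1). Hence $G\subseteq Z$, and $G$ and $Z$ have the same intersection with every test required by $\tau$. So $G$ is legal, and every cell of $Z\setminus G$ is spare. By Step 2, $Z=G$.
\end{proof}

\subsection{The Covering Lemma}\label{sec:covering}

\begin{proof}[Proof of Lemma~\ref{lem:covering}]
We choose the plan one stage at a time. This is possible because \emph{the profile of a gate of stage $n$ depends only on the plan for stages before $n$}. To see this, note first that the cells of the gate depend only on that part of the plan. Moreover, the plan affects just two kinds of edges. An edge between $b_j$ and a token depends only on the choice made at stage $j$. An edge between $k_\sigma$ and $p_{\sigma,C}$ depends only on the choices made before the stage of $\sigma$. A gate of stage $n$ contains no $b_j$ with $j\ge n$ and no key of a stage after $n$. The assertion follows from Lemma~\ref{lem:arena}(c). In particular, later choices cannot change the winner of the gate.

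Fix a round. At its start, let $U$ be the set of all triples $(c,R,x)$ in which $c$ is a fresh token, $R$ is a fresh register, and $x$ is a losing string that fits the stages of the round. Then $|U|\le K^2\,2^m<2^M$. We shrink $U$ at each stage, keeping all of its tokens and registers fresh.

Let $n$ be the current stage. If $U$ is empty, declare $n$ idle. Otherwise, for $v=(c,R,x)$ and $v'=(e,R',y)$ in $U$, say that $v'$ \emph{settles} $v$ if $e=c$, or $R'=R$, or $c$ wins the gate of stage $n$ in which
\[
e\text{ holds }(R,x)\qquad\text{and}\qquad c\text{ holds }(R',y).
\]
Exchanging $v$ and $v'$ describes the same gate. This gate is legal, as both of its strings are losing, so it is won by $c$ or by $e$. Therefore, of any two members of $U$, at least one settles the other. Each member also settles itself. By averaging, some $v'\in U$ settles at least half of $U$. Let $(e_n,R_n,y_n)=v'$, and remove from $U$ all triples that $v'$ settles. These include all triples that contain $e_n$ or $R_n$.

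After $M$ stages, $U$ is empty. Suppose that $c$ and $R$ are still fresh after the round, and that $x$ is losing and fits its stages. Then $(c,R,x)$ was removed at some stage $j$ with $e_j\ne c$ and $R_j\ne R$. So $c$ wins the required gate of stage $j$.
\end{proof}

\section{Extension to Rules with Ties}\label{sec:np}

We now give a second, smaller construction. It needs neither advice nor quasi-resoluteness, and it completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:np}
For every stable refinement $f$, winner determination is \np-hard under polynomial-time Turing reductions. Under the Exponential Time Hypothesis, it cannot be solved in time $2^{o(\nu)}|P|^{O(1)}$ on profiles $P$ with $\nu$ candidates.
\end{theorem}

Let $\varphi_0,\varphi_1$ be CNF formulas on disjoint sets of variables. We build an arena that identifies the satisfiable formula whenever exactly one of them is satisfiable. The permanent candidates are $a_0,a_1,p_0,p_1,r$, and one candidate for each clause. The cells are $H,\ell_0,\ell_1$, and two literals $T_v,F_v$ for each variable $v$. A \emph{pair of $\varphi_i$} is a set $\{T_v,F_v\}$ with $v$ a variable of $\varphi_i$.

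The candidate $a_i$ is meant to delete literals of $\varphi_i$ until a satisfying assignment remains, and then to delete $\ell_{1-i}$. If it deletes $\ell_{1-i}$ while a pair of $\varphi_i$ remains, then $p_i$ takes over.

\begin{construction}[Ranked edges, in increasing order of rank]\label{con:np}
Each group is taken for both $i\in\{0,1\}$.
\begin{itemize}[leftmargin=3.2em]
\item[(\h1)] Edges from $r$ to $a_i$ and to every clause.
\item[(\h2)] Edges from every clause of $\varphi_i$ to $a_i$.
\item[(\h3)] Edges from every literal to the clauses that it satisfies.
\item[(\h4)] $r\to p_i$.
\item[(\h5)] $F_v\to r$ for every variable $v$.
\item[(\h6)] $T_v\to F_v$ for every variable $v$.
\item[(\h7)] $p_i\to T_v$ for every variable $v$ of $\varphi_i$.
\item[(\h8)] Edges from $H$ to $r$ and to every literal.
\item[(\h9)] $\ell_i\to H$ and $\ell_i\to p_{1-i}$.
\item[(\h{10})] $a_i\to\ell_i$.
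\end{itemize}
Among the remaining pairs, $a_i$ beats $\ell_{1-i}$ and the literals of the variables of $\varphi_i$, and $p_i$ beats $H$ and all literals. In every other remaining pair of a cell and a permanent candidate, the cell wins. All other pairs follow a fixed order.
\end{construction}

\begin{observation}\label{obs:np}
In every position, the edges of \h3 and \h5--\h{10} between present candidates are decisive. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $a_i$ is eliminated if some clause of $\varphi_i$ is satisfied by no present literal;
\item $a_i$ is eliminated if $\ell_i$ is absent;
\item $p_i$ is eliminated if no pair of $\varphi_i$ is present.
\end{enumerate}
\end{observation}

\begin{proof}
Each of the named edges outranks all ranked edges leaving its head. In (a), the only ranked edge entering the clause is in \h1, so its edge to $a_i$ is decisive. In (b), no ranked edge leaves $a_i$. In (c), consider the set consisting of $p_i$ and the present $T_v$ of $\varphi_i$. All ranked edges leaving it are in \h3, so $r\to p_i$ is decisive.
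\end{proof}

In the next two claims, $f$ is a stable refinement, $\varphi_1$ is unsatisfiable, and $\Lambda$ is a set of literals. Note that the only permanent candidates that beat a cell are $a_0,a_1,p_0,p_1$.

\begin{claim}\label{cl:early}
Let $X=\{H,\ell_1\}\cup\Lambda$. Then $a_1$ does not win $X$. If $\Lambda$ contains a pair of $\varphi_1$, then $p_1$ is the only winner of $X$.
\end{claim}

\begin{proof}
We use induction on $|\Lambda|$. If $\Lambda$ contains no pair of $\varphi_1$, then it describes a partial assignment for $\varphi_1$. This leaves some clause unsatisfied, so $a_1$ is eliminated.

Suppose that $\Lambda$ contains a pair $\{T_v,F_v\}$ of $\varphi_1$. We first show that $p_1$ has a claim. If $\Lambda$ contains another literal, then $p_1$ has a claim through it by the induction hypothesis. Otherwise consider $X-H=\{\ell_1,T_v,F_v\}$. Here the paths $a_1\to\ell_1\to p_0$ and $p_1\to T_v\to F_v\to r$ consist of decisive edges. No ranked edge enters $\{p_1,T_v,F_v,r\}$, so the edges of \h1 are decisive too. Thus everyone except $p_1$ is eliminated, and $p_1$ has a claim at $X$ through $H$.

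Hence every winner of $X$ has a claim. All cells are eliminated in $X$, and so are $a_0$ and $p_0$. The candidate $a_1$ has no claim through a literal, by the induction hypothesis, and none through $\ell_1$, by Observation~\ref{obs:np}(b). Only $p_1$ remains.
\end{proof}

\begin{claim}\label{cl:select}
Let $\alpha$ be the set of literals of a satisfying assignment of $\varphi_0$. Suppose that $\alpha\subseteq\Lambda$ and that every clause of $\varphi_1$ is satisfied by a literal in $\Lambda$. Then $a_0$ is the only winner of $X=\{H,\ell_0,\ell_1\}\cup\Lambda$.
\end{claim}

\begin{proof}
We use induction on $|\Lambda|$. The edges of \h3 and \h8--\h{10} eliminate everyone except $a_0$ and $a_1$. It suffices to show that $a_0$ has a claim and $a_1$ does not.

If $\Lambda\setminus\alpha$ contains a literal of a variable of $\varphi_0$, then $a_0$ has a claim through it by the induction hypothesis. Otherwise consider $X-\ell_1$. There $a_1$ and $p_0$ are eliminated by Observation~\ref{obs:np}(b) and (c). All other candidates except $a_0$ are eliminated as in $X$. So $a_0$ has a claim through $\ell_1$.

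The candidate $a_1$ has no claim through $\ell_1$ by Observation~\ref{obs:np}(b), and none through $\ell_0$ by Claim~\ref{cl:early}. After a literal of a variable of $\varphi_1$ is deleted, either the induction hypothesis or Observation~\ref{obs:np}(a) applies. So $a_1$ has no claim through a literal either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Suppose that $\varphi_0,\varphi_1$ have no empty clause and that exactly one of them, $\varphi_i$, is satisfiable. By Claim~\ref{cl:select}, or by its mirror image with the indices exchanged, $a_i$ is the only winner of the position containing all cells.

To decide a 3-CNF formula $\psi$, set one variable to $0$ and to $1$, and let $\varphi_0,\varphi_1$ be the two simplified formulas, on disjoint copies of the variables. If one of them has an empty clause, continue with the other. Otherwise continue with $\varphi_1$ if $a_1$ wins the position containing all cells, and with $\varphi_0$ if it does not. Each step preserves satisfiability. Therefore the assignment reached at the end satisfies $\psi$ if and only if $\psi$ is satisfiable.

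If $\psi$ has $n$ variables and $m$ clauses, we make at most $n$ queries, each with $O(n+m)$ candidates (see Appendix~\ref{apx:profile}). The Exponential Time Hypothesis rules out an algorithm for 3-SAT running in time $2^{o(n+m)}$ \cite{IPZ01}, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ptime=\pspace$, then Stable Voting is computable in polynomial time. Conversely, suppose that some quasi-resolute stable refinement is computable in polynomial time. Theorem~\ref{thm:pspace} gives $\pspace\subseteq\ptime/\mathrm{poly}$. Karp and Lipton \cite{KL80} showed that this inclusion implies $\pspace=\Sigma_2^p$. Theorem~\ref{thm:np} gives $\ptime=\np$, and hence $\Sigma_2^p=\ptime$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the intractability of Stable Voting follows from its specification. Whenever our reductions rely on the outcome of an election, that election has a unique winner. So finding any one winner is already hard.

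\paragraph{Both conditions are needed.}
Without stability, Beat Path is an efficient quasi-resolute refinement of Split Cycle. Without the requirement that winners be undefeated, one can fix an order of all potential candidates and elect the last candidate who beats all earlier ones. This is essentially a two-stage majoritarian rule of Horan and Sprumont \cite{HS22}. If $A$ wins $P-B$ and beats $B$, then $A$ still beats all earlier candidates in $P$, and no later candidate does. So every stable candidate wins.

\paragraph{The reduction must depend on the rule.}
The advice in Theorem~\ref{thm:pspace} cannot be replaced by a single reduction for all rules, unless $\np=\pspace$.

\begin{proposition}\label{prop:advice}
Suppose that a polynomial-time map $s\mapsto(P_s,A_s)$, with $P_s$ uniquely weighted, reduces $L$ to winner determination for every quasi-resolute stable refinement. Then $L\in\np$.
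\end{proposition}

\begin{proof}
A candidate who is undefeated in $P-B$ and beats $B$ is undefeated in $P$. So we can define quasi-resolute stable refinements by recursion on the number of candidates: choose any stable candidate, or any undefeated one if nobody is stable.

Fix $s$ and write $(P,A)=(P_s,A_s)$. A certificate is a set of candidates, all beaten by $A$, whose deletion leaves $A$ as the only undefeated candidate. It can be checked in polynomial time. If a certificate exists, take a rule that chooses $A$ whenever it may. Restoring the deleted candidates one at a time shows that this rule elects $A$ in $P$, so $s\in L$.

Conversely, let $s\in L$, and take a rule that chooses $A$ only when it must. This rule elects $A$ in $P$. As long as $A$ is stable, delete a candidate witnessing this. We reach a profile in which $A$ wins and nobody is stable. There $A$ is the only undefeated candidate, so the deleted candidates form a certificate.
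\end{proof}

\paragraph{Open problems.}
For rules with ties we prove only \np-hardness, and we do not know whether Theorem~\ref{thm:main} holds without quasi-resoluteness. The efficient rule described above is not neutral. Is there a polynomial-time rule that is anonymous, neutral, and quasi-resolute, and satisfies stability for winners with tiebreaking? Unless $\ptime=\pspace$, any such rule must sometimes elect a defeated candidate.

\appendix
\section{Constructing a Voting Profile}\label{apx:profile}

We define the profiles $P(X)$ and prove Lemma~\ref{lem:arena}. Fix an arena on $V=\Pi\cup\Omega$.

\paragraph{Margins.}
For each permanent candidate $v$, add two new candidates $v'$ and $v''$, called \emph{locks}. Let $\nu\le3|V|$ be the total number of candidates. Divide the edges into five classes.
\begin{enumerate}[start=0]
\item The unranked edges of the arena, and all edges between locks other than those in class 2. The latter follow a fixed order.
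\item $v'\to u$ for all $u\in V\setminus\{v\}$, and $v''\to u$ for all $u\in V$.
\item $v'\to v''$.
\item $v\to v'$.
\item The ranked edges of the arena.
\end{enumerate}
Number the unordered pairs of candidates with distinct integers from $\{1,\dots,\nu^2\}$. An edge of class $\gamma\le3$ on pair number $\pi$ gets weight $2(\gamma\nu^2+\pi)$. An edge of rank $\rho$ gets weight $2(4\nu^2+\rho)$. These weights are distinct, even, positive, and at most $10\nu^2$. They increase with the class and, within class 4, with the rank.

\paragraph{Ballots.}
We use a variant of McGarvey's construction \cite{McG53} in which the number of voters does not depend on the weights. Fix an order of all candidates. For each pair $A<B$, reserve $10\nu^2$ ballots. Half of them rank $A$ and $B$ at the top, followed by the other candidates in the fixed order. The other half rank the other candidates in the reverse order, followed by $A$ and $B$. Put $A$ above $B$ on the first $5\nu^2+w(A,B)/2$ of these ballots, and $B$ above $A$ on the rest. These ballots contribute $w(A,B)$ to the margin of $A$ over $B$, and $0$ to the margin of every other pair. Let $P(X)$ be the resulting profile with the cells outside $X$ deleted. Then $P(X)-u=P(X-u)$ for every $u\in X$.

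\begin{proof}[Proof of Lemma~\ref{lem:arena}]
(a) The edge $v\to v'$ is heavier than every edge leaving $v'$, and $v'\to v''$ is heavier than every edge leaving $v''$. So all locks are defeated in $P(X)$. Now let $A\to B$ be decisive, as witnessed by $D$. Any path from $B$ to $A$ enters $D$. The entering edge either has lower rank than $A\to B$ or belongs to a lower class, so it is lighter. Hence $A$ defeats $B$. Since winners are undefeated, (a) follows.

(b) A candidate with a claim is stable in $P(X)$. So if $X$ is not free, every winner $A$ is stable: it beats some $B$ and wins $P(X)-B$. By (a), $A\in V$. Thus $B$ is a cell, a permanent candidate, or the lock $A'$. If $B$ is permanent, then all edges entering $B'$ in $P(X)-B$ have class 0, so $B'$ defeats $A$ there. If $B=A'$, then all edges entering $A''$ in $P(X)-B$ have class 0, so $A''$ defeats $A$ there. Both cases are impossible. Hence $B$ is a cell, and $A$ has a claim.

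(c) The weight of an edge affects only the relative order of its two endpoints, and only on the ballots reserved for that pair. Once either endpoint is deleted, these ballots no longer depend on the edge.
\end{proof}

\end{document}
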